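\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\Sup}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}

\begin{document}
\title{Semilinear Dirichlet problem with measure data on arbitrary bounded open sets: solvability and optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-Au=f(\cdot,u)+\mu$ on an arbitrary bounded open set $D\subset\BR^d$. The operator $A$ is in divergence form with measurable coefficients, and both $\mu$ and the datum on the Martin boundary are measures. For monotone $f$ we show that the problem is solvable exactly when it is solvable for each of the two data separately. We prove that solutions and their gradients lie in the Lorentz spaces $L^{\frac{d+2}{d},\frac{d+2}{2}}$ and $L^{\frac{d+2}{d+1},d+2}$ weighted by the torsion function. The bounds do not depend on $D$, and for every $A$ both spaces are optimal. Finally, we show that the problem with absorption $g(u)$ is solvable on all sets and for all data if and only if $t^{-2}g(t)\in L^{d/(d-2)}(1,\infty)$.
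\end{abstract}

\section{Introduction}
\label{sec1}

Throughout, $D$ is any bounded open set in $\BR^d$, $d\ge2$, and $A=\operatorname{div}(a\nabla)$, where $a$ is a measurable symmetric matrix field on $\BR^d$ with $\lambda I\le a\le\Lambda I$, $\lambda>0$. This paper is about existence and regularity of solutions of
\begin{equation}
\label{eq1.1}
-Au=f(\cdot,u)+\mu\quad\mbox{in }D,\qquad u=h\quad\mbox{on }\partial_MD,
\end{equation}
where $\partial_MD$ is the Martin boundary of $D$.

We first specify the data. Let $R$ be the Green operator of $A$ on $D$, and let $\delta=R1$ be the torsion function. The subscript $\delta$ on a function space refers to the measure $\rho(dx)=\delta(x)\,dx$. The measure $\mu$ belongs to the space $\MM_\delta$ of signed Radon measures on $D$ with $\|\mu\|_\delta:=\int\delta\,d|\mu|<\infty$. The boundary datum is identified with its harmonic extension $h$. We take it from the space $\HH$ of differences of nonnegative integrable harmonic functions. If the Martin kernel is normalized by $\delta$, as in \cite{K}, then $\HH$ corresponds to the finite signed measures on the minimal Martin boundary. Densities $\psi$ integrable with respect to harmonic measure give the subspace of Poisson integrals $H\psi$. For fixed $f$ and $h$, we write $\GG_h$ for the set of $\mu\in\MM_\delta$ such that (\ref{eq1.1}) has a solution. Following Brezis, Marcus and Ponce \cite{BMP}, such measures are called good.

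Our starting point is the work of Klimsiak \cite{K}. His main theorem on (\ref{eq1.1}) states that
\begin{equation}
\label{eq1.2}
\GG_{H\psi}=\GG_0\quad\mbox{for every integrable }\psi,
\end{equation}
provided that $f$ is nonincreasing in $u$ and bounded from above by a function in $L^1_\delta$. For $D$ of class $C^{1,1}$ he also obtains
\begin{equation}
\label{eq1.3}
u\in L^\alpha_\delta\quad\mbox{for }\alpha<\frac d{d-1},\qquad
\nabla u\in L^\alpha_\delta\quad\mbox{for }\alpha<\frac{2d}{2d-1}.
\end{equation}
We extend (\ref{eq1.2}) to boundary measures, and we find the optimal form of (\ref{eq1.3}) with no assumption on $D$.

Let us describe the results. In Theorem \ref{th4.3} we show that, for nonincreasing $f$ with no one-sided bound and for every $h\in\HH$,
\begin{equation}
\label{eq1.4}
\GG_h=\GG_0\quad\mbox{if }0\in\GG_h,\qquad \GG_h=\emptyset\quad\mbox{otherwise}.
\end{equation}
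Poisson integrals always fall under the first case. For the Laplacian on a smooth domain, a result of this type is due to Brezis and Ponce \cite{BP}; see also \cite{BM,MP}.

Our main result, Theorem \ref{th6.2}, determines when the second case never occurs. Fix $A$, and let $f(y)=-g(|y|)\sgn y$, where $g$ is continuous and nondecreasing and $g(0)=0$. Then (\ref{eq1.1}) is solvable for every $D$, every $\mu\in\MM_\delta$ and every $h\in\HH$ if and only if
\begin{equation}
\label{eq1.5}
t^{-2}g(t)\in L^{\frac d{d-2}}(1,\infty),
\end{equation}
where the exponent is $\infty$ for $d=2$. The same condition characterizes the validity of $\GG_h=\GG_0$ for all $D$ and $h$. For $g(t)=t^\alpha$ it reads $\alpha<\frac{d+2}d$ if $d\ge3$, and $\alpha\le2$ if $d=2$. For sufficiency, monotonicity of $f$ can be replaced by a sign condition (Theorem \ref{th6.1}).

Behind (\ref{eq1.5}) is a regularity estimate. Put
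\begin{equation}
\label{eq1.6}
p=\frac{d+2}d,\quad p'=\frac{d+2}2,\qquad q=\frac{d+2}{d+1},\quad q'=d+2.
\end{equation}
In Theorem \ref{th3.3} we prove that every solution of (\ref{eq1.1}) satisfies
\begin{equation}
\label{eq1.7}
u\in L^{p,p'}_\delta,\qquad \nabla u\in L^{q,q'}_\delta,
\end{equation}
and that the norms are bounded in terms of the data, $d$ and $\lambda$ alone. For $d\ge3$ both exponents exceed those in (\ref{eq1.3}). For $d=2$ they coincide with them, and (\ref{eq1.7}) supplies the endpoints. In Theorem \ref{th5.2} we show that, for each $A$, the distribution function of any element of these Lorentz spaces is dominated at infinity, up to constants, by that of a solution, or of its gradient, on a suitable domain. So (\ref{eq1.7}) cannot be improved by any condition on the distribution function, even for $A=\Delta$.

The sharp results on boundary measures known to us depend on the geometry of $D$. For the Laplacian on a smooth domain, the critical exponent for existence is $\frac{d+1}{d-1}$ (Gmira and V\'eron \cite{GV}), and the corresponding weak type estimates can be found in \cite{BV}. On Lipschitz domains the critical exponent varies with the opening of the boundary cones (Marcus and V\'eron \cite{MV}). In a sufficiently narrow cone the Martin function at the vertex is not integrable, so it lies outside $\HH$; integrability of $h$ is what makes a universal exponent possible. For general open sets and Dirichlet operators, Klimsiak and Rozkosz \cite{KR} treat smooth measures $\mu$. For a class of nonlocal operators they also allow boundary measures, under the assumption that $f$ is integrable along the harmonic extension. The case of zero boundary data is studied in \cite{K2,K3}. We have not found (\ref{eq1.5}) or (\ref{eq1.7}) in the literature. The numbers $p$ and $q$ are also the critical exponents for the heat equation with measure data \cite{BoG}, but our proof is elliptic. It rests on a comparison of the $\rho$-measure of one level set of a superharmonic function with the volume of a larger one (Lemma \ref{lm3.1}).

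\section{Superharmonic functions and solutions of the Dirichlet problem}
\label{sec2}

Let $(X,P_x)$ be the diffusion associated with $A$, and let $\tau_V$ be its exit time from an open set $V$. We write $G$ for the Green function of $D$, $R\mu=\int G(\cdot,y)\,\mu(dy)$, and $\|\cdot\|_1$ for the norm of $L^1(D)$. Functions are identified with absolutely continuous measures. By symmetry of $G$,
\[
\|R\mu\|_1=\|\mu\|_\delta,\quad\mu\ge0.
\]
The words harmonic and superharmonic refer to $A$. Polar sets for $A$ are the same as for $\Delta$, and a measure is called smooth if it charges no polar set. We use without further comment the Harnack, weak Harnack and Caccioppoli inequalities, and the comparison of $G$ with the Green function of $\Delta$ on compact subsets of balls and annuli (see \cite{HKM,LSW}).

Let $\Sup$ be the cone of nonnegative superharmonic functions in $L^1(D)$. The following facts are standard (see \cite{BG,CW,FOT,HKM}).
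\begin{enumerate}
\item[(S1)] Each $s\in\Sup$ is lower semicontinuous and finite q.e. If $s(x)<\infty$, then $s(X_t)\one_{\{t<\tau_D\}}$ is a right-continuous $P_x$-supermartingale. The cone $\Sup$ is stable under minima, and an inequality between its elements which holds a.e.\ holds everywhere.
\item[(S2)] Each $s\in\Sup$ has a unique decomposition $s=h+R\mu$ with $h\ge0$ harmonic and $\mu=-As\ge0$. In particular, $\|\mu\|_\delta\le\|s\|_1$. A harmonic function bounded above by a potential $R\mu$ is nonpositive.
\item[(S3)] Each $s\in\Sup$ is an increasing limit of potentials of bounded nonnegative functions. Moreover $s\in W^{1,1}_{loc}(D)$, and $s\wedge k\in H^1_{loc}(D)$ is a weak supersolution for every $k>0$.
\end{enumerate}
For $h\in\HH$, let $\|h\|_\HH$ be the infimum of $\|h_1+h_2\|_1$ over all decompositions $h=h_1-h_2$ with harmonic $h_1,h_2\in\Sup$. We set
\[
\PP=\Sup-\Sup=\{h+R\mu:\ h\in\HH,\ \mu\in\MM_\delta\}.
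\]
The space $\PP$ is stable under pointwise minima and maxima, because
\[
(s_1-s_2)\wedge(s_3-s_4)=(s_1+s_4)\wedge(s_2+s_3)-(s_2+s_4).
\]

Let $\omega_x$ be the harmonic measure on $\partial_MD$, and put $\omega=\int_D\omega_x\,dx$ and $H\psi(x)=\int\psi\,d\omega_x$ for $\psi\in L^1(\omega)$. By \cite[Corollary 7.5]{K}, the functions $H\psi$ are the harmonic functions of Doob's class (D) whose norm $\int_D\sup_{V\subset\subset D}E_x|h(X_{\tau_V})|\,dx$ is finite. We need only the following consequence.
\begin{enumerate}
\item[(S4)] If $h$ is harmonic and $|h|\le H\psi$ with $\psi\in L^1(\omega)$, then $h=H\psi'$ for some $\psi'\in L^1(\omega)$.
\end{enumerate}

\begin{definition}
Let $\mu\in\MM_\delta$ and $h\in\HH$. A function $u\in L^1(D)$ is a solution of (\ref{eq1.1}) if $f(\cdot,u)\in L^1_\delta$ and
\[
u=h+R\mu+Rf(\cdot,u)\quad\mbox{a.e.}
\]
If a solution exists, we say that $w=h+R\mu$ is good.
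\end{definition}

For $h=H\psi$ this is the definition used in \cite{K}. The function $f:D\times\BR\to\BR$ is always Borel, and continuous in the second variable. We consider two hypotheses.
\begin{enumerate}
\item[(H1)] $f$ is nonincreasing in the second variable, $f(\cdot,0)\in L^1_\delta$, and for every $y\in\BR$ we have $\int_0^{\tau_D}|f(X_t,y)|\,dt<\infty$ $P_x$-a.s.\ for q.e.\ $x\in D$.
\item[(H2)] There is $f_0\in L^1_\delta$ such that $f(\cdot,y)\le f_0$ for $y\ge0$ and $f(\cdot,y)\ge-f_0$ for $y\le0$.
\end{enumerate}
Note that (H1), which is the standing assumption of \cite[Section 8]{K}, implies (H2) with $f_0=|f(\cdot,0)|$. In Section \ref{sec4} we use the following existence result.

\begin{proposition}[{\cite[Proposition 8.7]{K}}]
\label{pr2.2}
Assume {\rm(H1)}. If $\psi\in L^1(\omega)$ and $\mu\in\MM_\delta$ is smooth, then $H\psi+R\mu$ is good.
\end{proposition}

We also need Kato's inequality, in the following form.

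\begin{lemma}
\label{lm2.3}
Let $u=s_1-s_2+RF$, where $s_1,s_2\in\Sup$ and $F\in L^1_\delta$. Then
\[
u^+\le s_1+R(\one_{\{u>0\}}F)\quad\mbox{a.e.}
\]
\end{lemma}
\begin{proof}
By (S3) there are bounded $\eta^i_n\ge0$ with $R\eta^i_n\nearrow s_i$. Put $F_n=(F\wedge n)\vee(-n)$ and $u_n=R(\eta^1_n-\eta^2_n+F_n)\in H^1_0(D)$. Then $u_n\to u$ in $L^1(D)$. Let $\Phi\in C^2(\BR)$ be convex, with $\Phi=0$ on $(-\infty,0]$, $0\le\Phi'\le1$ and $\Phi''$ bounded. By the chain rule, $-A\Phi(u_n)\le\eta^1_n+\Phi'(u_n)F_n$ in the weak sense. Since $\Phi(u_n)\in H^1_0(D)$, it follows that
\[
\Phi(u_n)\le s_1+R(\Phi'(u_n)F_n).
\]
We let $n\to\infty$, and then let $\Phi'$ increase to $\one_{(0,\infty)}$. In both steps the function under $R$ converges in $L^1_\delta$, by dominated convergence.
\end{proof}

\begin{corollary}
\label{co2.4}
Under {\rm(H2)}, every solution of {\rm(\ref{eq1.1})} satisfies
\[
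\|f(\cdot,u)\|_\delta\le\|h\|_\HH+\|\mu\|_\delta+2\|f_0\|_\delta.
\]
Under {\rm(H1)} there is at most one solution.
\end{corollary}
\begin{proof}
Let $F=f(\cdot,u)$ and $h=h_1-h_2$ with harmonic $h_i\in\Sup$. Lemma \ref{lm2.3}, applied to $u$ and $-u$, gives $|u|\le h_1+h_2+R|\mu|+R(F\sgn u)$. By (H2), $F\sgn u\le2f_0-|F|$. Integration over $D$ proves the estimate. If (H1) holds and $u_1,u_2$ are solutions, then
\[
(u_1-u_2)^+\le R\big(\one_{\{u_1>u_2\}}(f(\cdot,u_1)-f(\cdot,u_2))\big)\le0.\qedhere
\]
\end{proof}

\section{Regularity of solutions on arbitrary bounded open sets}
\label{sec3}

Let $F^*$ denote the decreasing rearrangement of $|F|$ with respect to $\rho$. The Lorentz space $L^{\alpha,\beta}_\delta$ is defined by the quasi-norm
\begin{equation}
\label{eq3.1}
\|F\|^\beta_{\alpha,\beta}=\int_0^\infty\big(\theta^{1/\alpha}F^*(\theta)\big)^\beta\frac{d\theta}\theta
=\alpha\int_0^\infty\big(t^\alpha\rho(|F|>t)\big)^{\beta/\alpha}\frac{dt}t.
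\end{equation}
By $C_d$ we denote constants depending only on $d$, and $B_r$ is the ball of radius $r$ centred at the origin. Talenti's comparison theorem \cite{T} gives, for every bounded open $V$,
\begin{equation}
\label{eq3.2}
\sup_{x\in V}E_x\tau_V\le\frac1{2d\lambda}\Big(\frac{|V|}{|B_1|}\Big)^{2/d}.
\end{equation}

\begin{lemma}
\label{lm3.1}
For all $v\in\Sup$ and $t>0$,
\[
t\,\rho(v>2t)\le\frac{\|v\|_1}{2d\lambda}\Big(\frac{|\{v>t\}|}{|B_1|}\Big)^{2/d}.
\]
\end{lemma}
\begin{proof}
The sets $V=\{v>t\}$ and $U=\{v>2t\}$ are open. Put $w=R\one_U$ and $W=\sup_Dw<\infty$, and let $\sigma$ be the first entry time of $X$ into $U$. By the strong Markov property and the maximal inequality for the supermartingale $v(X)$,
\begin{equation}
\label{eq3.3}
w(x)\le W\,P_x(\sigma<\tau_D)\le\frac W{2t}\,v(x),\quad x\in D.
\end{equation}
In particular, $w\le W/2$ on $D\setminus V$. For $x\in V$ we therefore have
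\[
w(x)\le E_x\tau_V+E_x[w(X_{\tau_V});\,\tau_V<\tau_D]\le E_x\tau_V+W/2.
\]
Thus $W\le2\sup_VE_x\tau_V$. On the other hand, by symmetry of $G$ and (\ref{eq3.3}),
\[
\rho(U)=\|w\|_1\le\frac W{2t}\|v\|_1.
\]
It remains to apply (\ref{eq3.2}).
\end{proof}

The next lemma is the counterpart, for elements of $\Sup$, of the estimate for truncations in \cite[Proposition 8.12]{K}.

\begin{lemma}
\label{lm3.2}
For all $v\in\Sup$ and $k\ge0$,
\[
\lambda\int_{\{v\le k\}}|\nabla v|^2\,d\rho\le k\|v\|_1.
\]
\end{lemma}
\begin{proof}
Put $v_k=v\wedge k$ and $s=kv_k-v_k^2/2$. The function $s$ is a concave nondecreasing function of $v$ and $0\le s\le kv$, so $s\in\Sup$. We test the inequality $-Av_k\ge0$ with $\zeta(k-v_k)$, where $0\le\zeta\in C^\infty_c(D)$. This gives
\[
\int a\nabla s\cdot\nabla\zeta\,dx\ge\int\zeta\,a\nabla v_k\cdot\nabla v_k\,dx,
\]
that is, $-As\ge\lambda|\nabla v_k|^2$. By (S2), $\lambda\int|\nabla v_k|^2\,d\rho\le\|s\|_1\le k\|v\|_1$. Finally, $\nabla v=\nabla v_k$ a.e.\ on $\{v\le k\}$.
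\end{proof}

\begin{theorem}
\label{th3.3}
Let $p,p',q,q'$ be given by {\rm(\ref{eq1.6})}.
\begin{enumerate}[\rm(i)]
\item For every $v\in\Sup$,
\[
\lambda^{1/p}\|v\|_{p,p'}+\lambda^{1/q}\|\nabla v\|_{q,q'}\le C_d\|v\|_1.
\]
\item If {\rm(H2)} holds and $u$ is a solution of {\rm(\ref{eq1.1})}, then
\[
\lambda^{1/p}\|u\|_{p,p'}+\lambda^{1/q}\|\nabla u\|_{q,q'}\le C_d\big(\|h\|_\HH+\|\mu\|_\delta+\|f_0\|_\delta\big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We have $p'/p=p'-1=d/2$. By (\ref{eq3.1}) and Lemma \ref{lm3.1},
\begin{align}
\label{eq3.4}
\|v\|_{p,p'}^{p'}&=p\int_0^\infty\big(t\rho(v>t)\big)^{d/2}\,dt\nonumber\\
&\le C_d\lambda^{-d/2}\|v\|_1^{d/2}\int_0^\infty|\{v>t/2\}|\,dt
=2C_d\lambda^{-d/2}\|v\|_1^{p'}.
\end{align}
This is the estimate for $v$.

For the gradient we use the argument of \cite[Lemma 4.2]{BBGGPV}, written in terms of rearrangements. Lemma \ref{lm3.2} yields
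\[
\rho(|\nabla v|>t)\le\rho(v>k)+\frac{k\|v\|_1}{\lambda t^2},\quad t>0,\ k\ge0.
\]
Fix $\theta>0$ and take $k=v^*(\theta)$. Then the first term on the right is at most $\theta$, and so is the second if $t^2\ge k\|v\|_1/(\lambda\theta)$. Hence $|\nabla v|^*(2\theta)^2\le\|v\|_1v^*(\theta)/(\lambda\theta)$. Since $2/q=1+1/p$, this can be written as
\[
\big(\theta^{1/q}|\nabla v|^*(2\theta)\big)^2\le\lambda^{-1}\|v\|_1\,\theta^{1/p}v^*(\theta).
\]
We raise both sides to the power $p'=q'/2$ and integrate against $d\theta/\theta$. The result is
\[
\|\nabla v\|^2_{q,q'}\le C_d\lambda^{-1}\|v\|_1\|v\|_{p,p'}\le C_d\lambda^{-2/q}\|v\|_1^2.
\]

(ii) Let $h=h_1-h_2$ with harmonic $h_i\in\Sup$. Then $u=v_1-v_2$, where $v_1=h_1+R\mu^++Rf(\cdot,u)^+$ and $v_2=h_2+R\mu^-+Rf(\cdot,u)^-$. We apply (i) to $v_1$ and $v_2$ and use Corollary \ref{co2.4}.
\end{proof}

\begin{remark}
Since $\rho$ is finite, solutions belong to $L^\alpha_\delta$ for $\alpha<\frac{d+2}d$ and to $W^{1,\alpha}_\delta$ for $\alpha<\frac{d+2}{d+1}$. In the plane $p=p'=2$, and integration of Lemma \ref{lm3.1} gives
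\[
\int_Dv^2\delta\,dx\le\frac2{\pi\lambda}\Big(\int_Dv\,dx\Big)^2,\quad v\in\Sup.
\]
We do not know the best constant.
\end{remark}

\begin{corollary}
\label{co3.5}
If $g:[0,\infty)\to[0,\infty)$ is nondecreasing and satisfies {\rm(\ref{eq1.5})}, then $g(v)\in L^1_\delta$ for every $v\in\Sup$.
\end{corollary}
\begin{proof}
By monotonicity,
\begin{align*}
\int_{\{v>2\}}g(v)\,d\rho&\le\sum_{j\ge1}g(2^{j+1})\rho(v>2^j)\\
&\le\frac1{\log2}\int_1^\infty\frac{g(4t)}{t^2}\cdot t\rho(v>t)\,dt.
\end{align*}
The first factor in the last integral belongs to $L^{d/(d-2)}(1,\infty)$ by (\ref{eq1.5}). The second belongs to $L^{d/2}(1,\infty)$ by (\ref{eq3.4}). These exponents are conjugate.
\end{proof}

\section{Good measures and boundary data}
\label{sec4}

Let $\QQ$ be the space of functions $H\psi+R\mu$ with $\psi\in L^1(\omega)$ and smooth $\mu\in\MM_\delta$. Let $\QQ^+$ be the cone of those for which $\psi\ge0$ and $\mu\ge0$. Its elements are the integrable quasi-bounded superharmonic functions in the sense of \cite{AL}. Part (i) of the next lemma contains a version of the inverse maximum principle of Dupaigne and Ponce \cite{DP}; see also \cite{K2}.

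\begin{lemma}
\label{lm4.1}
\begin{enumerate}[\rm(i)]
\item If $z\in\PP$ and $|z|\le\varphi$ a.e.\ for some $\varphi\in\QQ^+$, then $z\in\QQ$.
\item If $h\in\Sup$ is harmonic and $0\le\mu\in\MM_\delta$, then $h\wedge R\mu\in\QQ^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K\subset D$ be compact and polar. Let $\sigma_n$ be the first entry time of $X$ into $\{\operatorname{dist}(\cdot,K)<1/n\}$, and put $\Pi_ns(x)=E_x[s(X_{\sigma_n});\,\sigma_n<\tau_D]$. We claim that, for $s=h+R\mu\in\Sup$,
\begin{equation}
\label{eq4.1}
\Pi_ns(x)\to R(\one_K\mu)(x)\quad\mbox{if }x\notin K\mbox{ and }s(x)<\infty.
\end{equation}
Since $K$ is polar, $P_y(\sigma_n<\tau_D)\to0$ for $y\notin K$. Therefore $\Pi_n\phi\to0$ off $K$ whenever $\phi$ is bounded near $K$. This applies to $\phi=h$ and to $\phi=G(\cdot,x)$. By Hunt's switching identity \cite[Chapter VI]{BG},
\[
\Pi_nR\mu(x)=\int_D\Pi_n[G(\cdot,x)](y)\,\mu(dy).
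\]
The integrand is at most $G(y,x)$. It equals $G(y,x)$ for $y\in K$, and it tends to zero for $y\notin K$. So (\ref{eq4.1}) follows by dominated convergence.

(i) Write $z=s_1-s_2$ with $s_i=h_i+R\mu_i\in\Sup$, and $\varphi=H\psi+R\nu$. By (S1), $s_1\le s_2+\varphi$ and $s_2\le s_1+\varphi$ everywhere. Since $\nu(K)=0$, (\ref{eq4.1}) shows that $R(\one_K\mu_1)=R(\one_K\mu_2)$ a.e. Thus $\mu_1(K)=\mu_2(K)$ for every compact polar $K$, and $\mu_1-\mu_2$ is smooth. Next, the harmonic functions $\pm(h_1-h_2)-H\psi$ are bounded above by $R(\mu_1+\mu_2+\nu)$. By (S2), $|h_1-h_2|\le H\psi$, and (S4) completes the proof.

(ii) The function $s=h\wedge R\mu$ belongs to $\Sup$, and by (S2) it is a potential $R\nu$. It is locally bounded, so $\Pi_ns\to0$ off $K$. By (\ref{eq4.1}), $\nu(K)=0$ for every compact polar $K$.
\end{proof}

The following criterion involves no regularity of $v$, which allows us to cut and paste. The translation of $f$ in its proof is taken from \cite[Corollary 8.8]{K}.

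\begin{proposition}
\label{pr4.2}
Assume {\rm(H1)}. A function $w\in\PP$ is good if and only if there are a measurable $v$ and $\varphi\in\QQ^+$ such that
\begin{equation}
\label{eq4.2}
|w-v|\le\varphi\quad\mbox{a.e.},\qquad f(\cdot,v)\in L^1_\delta.
\end{equation}
\end{proposition}
\begin{proof}
If $u$ is a solution, then (\ref{eq4.2}) holds with $v=u$ and $\varphi=R|f(\cdot,u)|$.

Conversely, assume (\ref{eq4.2}). Put $z=(w\wedge\varphi)\vee(-\varphi)$ and $\bar v=w-z$. Both functions belong to $\PP$, and $z\in\QQ$ by Lemma \ref{lm4.1}(i). At almost every point, $\bar v=(|w|-\varphi)^+\sgn w$ lies between $0$ and $v$. By monotonicity, $|f(\cdot,\bar v)|\le|f(\cdot,0)|+|f(\cdot,v)|$, so $f(\cdot,\bar v)\in L^1_\delta$.

We choose a finite Borel version of $\bar v$ with $|\bar v|\le s$ for some $s\in\Sup$, and set $\bar f(x,y)=f(x,\bar v(x)+y)$. By (S1), for q.e.\ $x$ the process $\bar v(X)$ is $P_x$-a.s.\ bounded on $[0,\tau_D)$. Hence, for fixed $y$, along almost every path
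\[
|\bar f(X_t,y)|\le|f(X_t,n)|+|f(X_t,-n)|,\quad t<\tau_D,
\]
with an integer $n$ depending on the path. It follows that $\bar f$ satisfies (H1). By Proposition \ref{pr2.2}, there is $\bar u$ such that $\bar f(\cdot,\bar u)\in L^1_\delta$ and $\bar u=z+R\bar f(\cdot,\bar u)$. Then $u=\bar v+\bar u$ satisfies $u=w+Rf(\cdot,u)$.
\end{proof}

\begin{theorem}
\label{th4.3}
Assume {\rm(H1)}, and let $h\in\HH$ and $\mu\in\MM_\delta$. Then $h+R\mu$ is good if and only if both $h$ and $R\mu$ are good. Consequently, {\rm(\ref{eq1.4})} holds, and $\GG_{H\psi}=\GG_0$ for every $\psi\in L^1(\omega)$.
\end{theorem}
\begin{proof}
Put $w_1=h$, $w_2=R\mu$ and $w=w_1+w_2$. Write $h=h_1-h_2$ with harmonic $h_i\in\Sup$. By Lemma \ref{lm4.1}(ii), $\varphi_0=(h_1+h_2)\wedge R|\mu|$ belongs to $\QQ^+$. Let $E=\{|w_2|\le\varphi_0\}$. Since $|w_1|\wedge|w_2|\le\varphi_0$, we have $|w_1|\le\varphi_0$ on $D\setminus E$.

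Suppose that $(v,\varphi)$ satisfies (\ref{eq4.2}) for $w$. Then $(\one_Ev,\varphi+\varphi_0)$ satisfies (\ref{eq4.2}) for $w_1$, and $(\one_{D\setminus E}v,\varphi+\varphi_0)$ satisfies it for $w_2$.

Suppose now that $(v_i,\varphi_i)$ satisfies (\ref{eq4.2}) for $w_i$, $i=1,2$. Then the pair $(\one_Ev_1+\one_{D\setminus E}v_2,\ \varphi_0+\varphi_1+\varphi_2)$ satisfies it for $w$.

By Proposition \ref{pr4.2} this proves the equivalence, and hence (\ref{eq1.4}). The last assertion follows because $H\psi$ is good, by Proposition \ref{pr2.2}.
\end{proof}

\section{Optimality of the estimates}
\label{sec5}

In this section $A$ is an arbitrary fixed operator as in the Introduction. We construct domains on which a harmonic function has prescribed growth at a boundary point. They are obtained from a ball by removing a sequence of spherical caps, whose sizes are adjusted one at a time.

\begin{proposition}
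\label{pr5.1}
There is $\kappa=\kappa(d,\lambda,\Lambda)\in(0,1/32]$ with the following property. Let $(r_j)_{j\ge0}$ and $(k_j)_{j\ge0}$ be positive sequences with $r_0=k_0=1$, and let $b_j=k_jr_j^d$. Assume that
\begin{equation}
\label{eq5.1}
0<\inf_j\frac{r_{j+1}}{r_j}\le\sup_j\frac{r_{j+1}}{r_j}\le\kappa,\qquad
\frac12\le\frac{b_{j+1}}{b_j}\le2,\qquad\sum_jb_j<\infty.
\end{equation}
Put $U_j=\{r_j/2<|x|<2r_j\}$. Then there are a domain $D\subset B_4$ containing all $U_j$, a positive harmonic $h\in L^1(D)$, and $c>0$ such that
\begin{enumerate}[\rm(i)]
\item $h\ge ck_j$ and $\delta\ge cr_j^{2-d}/k_j$ on $U_j$, for all $j\ge1$;
\item $\rho(|\nabla h|\ge ck_j/r_j)\ge cr_j^2/k_j$ for all $j\ge1$;
\item if $0\le F\in L^1_\delta$ and $RF\le h$ a.e., then $(k_j|U_j|)^{-1}\int_{U_j}RF\,dx\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The constants $c_0,C_0$ below depend only on $d,\lambda,\Lambda$. The constants $c,C$ may also depend on the sequences, but not on $j$.

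\emph{Step 1: the domain.} We take
\[
D=B_4\setminus\Big(\{0\}\cup\bigcup_{j\ge0}K_j\Big),\qquad K_j=\{x:\ |x|=r_j/4,\ x_1\le t_j\},
\]
with $t_j\in[-r_j/4,r_j/4)$ to be chosen. This is a domain, and it contains the shells $\{r_j/4<|x|<4r_j\}$. Fix $x_0$ with $|x_0|=1$. Let $\sigma_j$ be the first entry time into $\overline B_{r_j}$, and put $\pi_j=P_{x_0}(\sigma_j<\tau_D)$. Then $\pi_0=1$, and $\pi_j$ depends only on $t_0,\dots,t_{j-1}$. We shall arrange that
\begin{equation}
\label{eq5.2}
\pi_j=1/k_j,\quad j\ge0.
\end{equation}

Suppose that $t_0,\dots,t_{j-1}$ have been chosen with $\pi_j=1/k_j$, and consider $\pi_{j+1}$ as a function of $t_j\in[-r_j/4,r_j/4]$. Let $T$ be the smallest first coordinate of the points of $\partial B_{r_j/4}$ visited by $X$ before time $\sigma_{j+1}$. Then $\pi_{j+1}$ is the probability that $T>t_j$ and that $X$ avoids $\partial B_4\cup K_0\cup\dots\cup K_{j-1}$ up to time $\sigma_{j+1}$. Each set $\{|x|=r_j/4,\ x_1=t\}$ has finite $(d-2)$-dimensional measure, so it is polar. Hence $T$ has no atoms on the event in question, and $\pi_{j+1}$ is continuous in $t_j$.

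For $t_j=r_j/4$ we have $\pi_{j+1}=0$. For $t_j=-r_j/4$ the cap is a single point, which is polar. Put $\theta_j=r_{j+1}/r_j$. Started on $\partial B_{r_j}$, the diffusion hits $\overline B_{r_{j+1}}$ before leaving $B_{4r_j}$ with probability at least $c_0\theta_j^{d-1}$. Indeed, by the Green function estimates this probability is comparable to $\theta_j^{d-2}$ if $d\ge3$, and to $1/\log(1/\theta_j)$ if $d=2$. So, if $\kappa\le c_0/2$, then for $t_j=-r_j/4$,
\[
\pi_{j+1}\ge\frac{c_0\theta_j^{d-1}}{k_j}\ge\frac{2\theta_j^d}{k_j}\ge\frac1{k_{j+1}}.
\]
The intermediate value theorem gives $t_j<r_j/4$ with $\pi_{j+1}=1/k_{j+1}$.

\emph{Step 2: the function $h$.} Let $e_n$ be the equilibrium potential of $\overline B_{r_n}$ in $B_4\setminus\bigcup_{i<n}K_i$. Thus $e_n(x)=P_x(\sigma_n<\tau_D)$ for $x\in D\setminus\overline B_{r_n}$. For $j<n$, the strong Markov property gives $\pi_n=E_{x_0}[e_n(X_{\sigma_j});\,\sigma_j<\tau_D]$. By (\ref{eq5.2}) and Harnack's inequality in $\{r_j/4<|x|<4r_j\}$, the function $h_n=e_n/\pi_n$ satisfies
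\begin{equation}
\label{eq5.3}
C_0^{-1}k_j\le h_n\le C_0k_j\quad\mbox{on }U_j,\qquad h_n\le C_0k_j\quad\mbox{on }D\setminus B_{r_j}.
\end{equation}
The last bound follows from the first one by the strong Markov property. Let $W_j=\{r_{j+1}<|x|<r_j\}$. Since $h_n$ belongs to $H^1_0(B_4\setminus\bigcup_{i<n}K_i)$, Caccioppoli's inequality holds across the caps, and for $n>j+2$,
\begin{equation}
\label{eq5.4}
\int_{W_j}|\nabla h_n|^2\,dx\le Ck_j^2r_j^{d-2}.
\end{equation}
A subsequence of $(h_n)$ converges locally uniformly in $D$, and weakly in each $H^1(W_j)$, to a positive harmonic function $h$ which satisfies (\ref{eq5.3}) and (\ref{eq5.4}). In particular,
\[
\|h\|_1\le C+C\sum_jk_{j+1}r_j^d\le C\sum_jb_j<\infty.
\]

\emph{Step 3: proof of {\rm(i)}.} The bound on $h$ is contained in (\ref{eq5.3}). Let $j\ge1$. We have $G\ge cr_j^{2-d}$ on $U_j\times U_j$, so for $y\in U_j$,
\[
G(x_0,y)\ge E_{x_0}[G(X_{\sigma_j},y);\,\sigma_j<\tau_D]\ge cr_j^{2-d}/k_j.
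\]
For $|y|<1/4$, Harnack's inequality gives $\delta(y)\ge\int_{U_0}G(x,y)\,dx\ge cG(x_0,y)$. This proves (i). We may also apply Harnack's inequality to $G(x_0,\cdot)$ on either side of $\partial B_{r_j/4}$, starting from $U_j$ or from $U_{j+1}$. It shows that for every $\varepsilon>0$,
\begin{equation}
\label{eq5.5}
\delta\ge c_\varepsilon r_j^{2-d}/k_j\quad\mbox{on }\{y\in W_j:\ \big||y|-r_j/4\big|\ge\varepsilon r_j\}.
\end{equation}

\emph{Step 4: proof of {\rm(ii)}.} We take $\kappa$ so small that $k_{j+1}/k_j\ge\kappa^{-d}/2\ge2C_0^2$. By (\ref{eq5.3}), the values of $h$ on $\partial B_{r_{j+1}}$ then exceed those on $\partial B_{r_j}$ by at least $C_0k_j$. Integration along rays gives $\int_{W_j}|\nabla h|\,dx\ge ck_jr_j^{d-1}$. Together with (\ref{eq5.4}) and the Cauchy--Schwarz inequality, this implies
\[
|\{x\in W_j:\ |\nabla h(x)|\ge ck_j/r_j\}|\ge cr_j^d.
\]
For small $\varepsilon$, independent of $j$, at least half of this set lies in the region where (\ref{eq5.5}) holds. This proves (ii).

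\emph{Step 5: proof of {\rm(iii)}.} By (S1), $RF(x_0)\le h(x_0)<\infty$. The weak Harnack inequality, (\ref{eq5.2}) and the strong Markov property give
\begin{align*}
\frac1{k_j|U_j|}\int_{U_j}RF\,dx&\le C\pi_j\inf_{\partial B_{r_j}}RF\le CE_{x_0}[RF(X_{\sigma_j});\,\sigma_j<\tau_D]\\
&\le CE_{x_0}\Big[\int_0^{\tau_D}F(X_t)\,dt;\ \sigma_j<\tau_D\Big].
\end{align*}
The last integral has finite expectation $RF(x_0)$, and $\pi_j\to0$. So the right-hand side tends to zero.
\end{proof}

We now prepare two choices of the sequences. Fix $\Theta\ge2\kappa^{-d-1}$. Given a summable sequence $a_j\ge0$, put
\begin{equation}
\label{eq5.6}
b_j=c\sum_{i\ge0}2^{-|i-j|}(a_i+2^{-i}),
\end{equation}
with $c>0$ chosen so that $b_0=1$. Then $b_j\ge ca_j$, and $(b_j)$ satisfies the last two conditions in (\ref{eq5.1}). Each of the choices
\begin{align}
\label{eq5.7}
r_j&=(b_j\Theta^{-j})^{1/d},&k_j&=\Theta^j,\\
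\label{eq5.8}
r_j&=(b_j\Theta^{-j})^{1/(d+1)},&k_j&=\Theta^jr_j
\end{align}
satisfies all the assumptions of Proposition \ref{pr5.1}. The quantity $r_j^2/k_j$ equals $b_j^{2/d}\Theta^{-jp}$ for (\ref{eq5.7}), and $b_j^{1/(d+1)}\Theta^{-jq}$ for (\ref{eq5.8}).

\begin{theorem}
\label{th5.2}
Let $\Psi:[1,\infty)\to[0,\infty)$ be nonincreasing.
\begin{enumerate}[\rm(i)]
\item If $\int_1^\infty(t^p\Psi(t))^{p'/p}\,dt/t<\infty$, then there are a bounded domain $D$, a positive $h\in\HH$ and $c>0$ such that $\rho(h>ct)\ge c\Psi(t)$ for all large $t$.
\item If $\int_1^\infty(t^q\Psi(t))^{q'/q}\,dt/t<\infty$, then there are a bounded domain $D$, a positive $h\in\HH$ and $c>0$ such that $\rho(|\nabla h|>ct)\ge c\Psi(t)$ for all large $t$.
\end{enumerate}
In particular, the second indices in {\rm(\ref{eq1.7})} cannot be decreased, and the first ones cannot be increased.
\end{theorem}
\begin{proof}
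(i) The sequence $a_j=(\Theta^{jp}\Psi(\Theta^j))^{d/2}$ is summable, since $p'/p=d/2$ and $\Psi$ is monotone. We apply Proposition \ref{pr5.1} with (\ref{eq5.6}) and (\ref{eq5.7}). By part (i) of that proposition,
\[
\rho(h\ge c\Theta^j)\ge\rho(U_j)\ge cb_j^{2/d}\Theta^{-jp}\ge c\Psi(\Theta^j),\quad j\ge1.
\]
Monotonicity of $\Psi$ extends this to all $t\ge\Theta$, with a smaller $c$.

(ii) Here $q'/q=d+1$. We take $a_j=(\Theta^{jq}\Psi(\Theta^j))^{d+1}$ and use (\ref{eq5.8}). Proposition \ref{pr5.1}(ii) gives $\rho(|\nabla h|\ge c\Theta^j)\ge c\Psi(\Theta^j)$, and we conclude as before.

The last assertion follows from (\ref{eq3.1}), because $h$ is the solution of (\ref{eq1.1}) with $f=0$ and $\mu=0$.
\end{proof}

\begin{remark}
By Lemma \ref{lm4.1}, the truncations $h\wedge n$ belong to $\QQ$, and by (S2) the norms of their data add up to at most $\|h\|_1$. By monotone convergence, no better Lorentz estimate holds even for the $L^1$ boundary data considered in \cite{K}.
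\end{remark}

\begin{remark}
When the coefficients are only measurable, smoothness of $\partial D$ does not improve the exponents $p$ and $q$. Let $D$ be a smooth bounded domain with $B_1\cap\{x_d>0\}\subset D\subset\{x_d>0\}$. For $1\le\alpha<2$, put
\[
a(x)=\beta I+(1-\beta)\frac{x\otimes x}{|x|^2},\qquad\beta=\frac{\alpha(\alpha+d-2)}{d-1}.
\]
The functions $x_d|x|^{\alpha-1}$ and $h=x_d|x|^{1-d-\alpha}$ are harmonic, and $h\in L^1(D)$. The function $\delta$ dominates the Green potential, in the half-ball, of $\one_{\{|x|>1/2\}}x_d/|x|$. By separation of variables, this potential is a positive multiple of $x_d|x|^{\alpha-1}$ near the origin. Therefore $h\notin L^{(d+\alpha)/(d+\alpha-2)}_\delta$ and $\nabla h\notin L^{(d+\alpha)/(d+\alpha-1)}_\delta$. These exponents tend to $p$ and $q$ as $\alpha\nearrow2$.
\end{remark}

\section{Solvability for all measure data}
\label{sec6}

In this section $g:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, and $g(0)=0$. Given Corollary \ref{co3.5}, existence follows by the usual method of sub- and supersolutions (compare \cite{K3,MoP}).

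\begin{theorem}
\label{th6.1}
Assume {\rm(H2)}, and suppose that $|f(x,y)|\le f_0(x)+g(|y|)$, where $g$ satisfies {\rm(\ref{eq1.5})}. Then {\rm(\ref{eq1.1})} has a solution for all $\mu\in\MM_\delta$ and $h\in\HH$.
\end{theorem}
\begin{proof}
Write $h=h_1-h_2$ with harmonic $h_i\in\Sup$, and put
\[
v=h_1+h_2+R|\mu|+Rf_0,\qquad\tilde f(x,y)=f\big(x,(y\wedge v(x))\vee(-v(x))\big).
\]
Then $|\tilde f|\le F:=f_0+g(v)$, and $F\in L^1_\delta$ by Corollary \ref{co3.5}. By dominated convergence, the map $u\mapsto h+R\mu+R\tilde f(\cdot,u)$ is continuous on $L^1(D)$. Its range is relatively compact. Indeed, if $|\phi|\le F$, then $R(\phi\one_{\{F\le n\}})$ lies in a bounded subset of $H^1_0(D)$, while
\[
\|R(\phi\one_{\{F>n\}})\|_1\le\int_{\{F>n\}}F\,d\rho\to0\quad\mbox{as }n\to\infty.
\]
By Schauder's theorem the map has a fixed point $u$. We have
\[
u-v=-2(h_2+R\mu^-)+R(\tilde f(\cdot,u)-f_0).
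\]
On $\{u>v\}$, (H2) gives $\tilde f(\cdot,u)=f(\cdot,v)\le f_0$. Hence $(u-v)^+=0$, by Lemma \ref{lm2.3}. In the same way, $u\ge-v$. Thus $\tilde f(\cdot,u)=f(\cdot,u)$, and $u$ is a solution.
\end{proof}

\begin{theorem}
\label{th6.2}
Fix the operator $A$, and let $f(x,y)=-g(|y|)\sgn y$. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $t^{-2}g(t)\in L^{d/(d-2)}(1,\infty)$.
\item For every bounded open $D$, every $\mu\in\MM_\delta$ and every $h\in\HH$, problem {\rm(\ref{eq1.1})} has a unique solution.
\item $\GG_h=\GG_0$ for every bounded open $D$ and every $h\in\HH$.
\end{enumerate}
If {\rm(i)} fails, then there are a bounded domain $D$ and a positive $h\in\HH$ with $\GG_h=\emptyset$.
\end{theorem}
\begin{proof}
The function $f$ satisfies (H1). Theorem \ref{th6.1} and Corollary \ref{co2.4} show that (i) implies (ii), and clearly (ii) implies (iii). Since $0\in\GG_0$, it remains to prove the last assertion.

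Suppose that (i) fails, and put $\gamma_j=\Theta^{-jp}g(\Theta^j)$. By monotonicity, the norm of $t^{-2}g(t)$ in $L^{d/(d-2)}(\Theta^{j-1},\Theta^j)$ is at most $C\gamma_j$. Hence $(\gamma_j)\notin\ell^{d/(d-2)}$. By the converse of H\"older's inequality, there is a summable sequence $a_j\ge0$ such that
\begin{equation}
\label{eq6.1}
\sum_ja_j^{2/d}\gamma_j=\infty.
\end{equation}
Let $D$ and $h$ be given by Proposition \ref{pr5.1} for the sequences (\ref{eq5.6}) and (\ref{eq5.7}).

Assume that $u$ solves (\ref{eq1.1}) with this $h$ and $\mu=0$. Lemma \ref{lm2.3}, applied to $-u$, shows that $u\ge0$. Therefore $u=h-Rg(u)$, with $g(u)\in L^1_\delta$ and $Rg(u)\le h$. By Proposition \ref{pr5.1}(i) and (iii) and Chebyshev's inequality, there is an integer $n$ such that, for all large $j$, we have $u\ge\Theta^{j-n}$ on at least half of $U_j$. We now use the lower bound on $\delta$ and the inequality $b_j\ge2^{-n}b_{j-n}$. For some $j_0>n$ they give
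\[
\int_Dg(u)\,d\rho\ge c\sum_{j\ge j_0}b_j^{2/d}\Theta^{-jp}g(\Theta^{j-n})\ge c\sum_{j\ge j_0}a_{j-n}^{2/d}\gamma_{j-n}.
\]
By (\ref{eq6.1}) the last sum is infinite, which contradicts $g(u)\in L^1_\delta$. Thus $0\notin\GG_h$, and Theorem \ref{th4.3} gives $\GG_h=\emptyset$.
\end{proof}

\begin{remark}
Let $g(t)=t^{(d+2)/d}(\log t)^{-\beta}$ for large $t$. Condition (\ref{eq1.5}) holds if and only if $\beta>\frac{d-2}d$ when $d\ge3$, and if and only if $\beta\ge0$ when $d=2$. The weak type estimate $u\in L^{p,\infty}_\delta$ alone would give existence only for $\beta>1$. So the second Lorentz index in (\ref{eq1.7}) is needed to reach the threshold.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} M. Arsove and H. Leutwiler, Quasi-bounded and singular functions, Trans. Amer. Math. Soc. 189 (1974), 275--302.

\bibitem{BBGGPV} Ph. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J.L. V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 22 (1995), 241--273.

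\bibitem{BM} M. Bhakta and M. Marcus, Reduced limit for semilinear boundary value problems with measure data, J. Differential Equations 256 (2014), 2691--2710.

\bibitem{BV} M.-F. Bidaut-V\'eron and L. Vivier, An elliptic semilinear equation with source term involving boundary measures: the subcritical case, Rev. Mat. Iberoamericana 16 (2000), 477--513.

\bibitem{BG} R.M. Blumenthal and R.K. Getoor, Markov Processes and Potential Theory, Academic Press, 1968.

\bibitem{BoG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{BMP} H. Brezis, M. Marcus and A.C. Ponce, Nonlinear elliptic equations with measures revisited, in: Mathematical Aspects of Nonlinear Dispersive Equations, Ann. of Math. Stud. 163, Princeton University Press, 2007, 55--110.

\bibitem{BP} H. Brezis and A.C. Ponce, Reduced measures on the boundary, J. Funct. Anal. 229 (2005), 95--120.

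\bibitem{CW} K.L. Chung and J.B. Walsh, Markov Processes, Brownian Motion, and Time Symmetry, 2nd ed., Springer, 2005.

\bibitem{DP} L. Dupaigne and A.C. Ponce, Singularities of positive supersolutions in elliptic PDEs, Selecta Math. 10 (2004), 341--358.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.

\bibitem{GV} A. Gmira and L. V\'eron, Boundary singularities of solutions of some nonlinear elliptic equations, Duke Math. J. 64 (1991), 271--324.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Oxford University Press, 1993.

\bibitem{K} T. Klimsiak, Trace operator and the Dirichlet problem for elliptic equations on arbitrary bounded open sets, J. Funct. Anal. 277 (2019), 1499--1530. Statement numbers refer to arXiv:1712.05681.

\bibitem{K2} T. Klimsiak, Reduced measures for semilinear elliptic equations involving Dirichlet operators, Calc. Var. Partial Differential Equations 55 (2016), Art. 78.

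\bibitem{K3} T. Klimsiak, Nonlinear elliptic equations with integro-differential divergence form operators and measure data under sign condition on the nonlinearity, arXiv:2111.04393.

\bibitem{KR} T. Klimsiak and A. Rozkosz, Dirichlet problem for semilinear partial integro-differential equations: the method of orthogonal projection, arXiv:2304.00393.

\bibitem{LSW} W. Littman, G. Stampacchia and H.F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.

\bibitem{MP} M. Marcus and A.C. Ponce, Reduced limits for nonlinear equations with measures, J. Funct. Anal. 258 (2010), 2316--2372.

\bibitem{MV} M. Marcus and L. V\'eron, Boundary trace of positive solutions of semilinear elliptic equations in Lipschitz domains: the subcritical case, Ann. Sc. Norm. Super. Pisa Cl. Sci. 10 (2011), 913--984.

\bibitem{MoP} M. Montenegro and A.C. Ponce, The sub-supersolution method for weak solutions, Proc. Amer. Math. Soc. 136 (2008), 2429--2438.

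\bibitem{T} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976), 697--718.

\end{thebibliography}

\end{document}
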